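\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Two Draws Suffice: The Privacy of Every Sampled Gaussian Mechanism, up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the least noise under which a sampled Gaussian mechanism is $(\eps,\delta)$-differentially private. The result holds for every distribution of the rounds in which a record is used and every nonnegative noise-correlation matrix, so it covers private stochastic gradient descent and its correlated-noise successors. Our formula involves only the inner product of two independent draws from conditioned versions of the sampler. The proof includes a converse to the second-moment method that is valid for all finite Gaussian mixtures.
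\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{dwork} is enforced in model training by clipping gradients, sampling batches at random, and adding Gaussian noise. Once a budget $(\eps,\delta)$ is fixed, one has to decide how much noise to add or, equivalently, how many rounds to run. The moments accountant \cite{abadi} makes this decision through R\'enyi differential privacy (RDP) \cite{mironov}. Asoodeh et al.\ \cite{asoodeh} found the optimal conversion from one R\'enyi order to DP and showed that it buys additional rounds. Riess et al.\ \cite{riess} extended the optimal conversion to the whole R\'enyi curve. These conversions are optimal over all mechanisms with a given R\'enyi guarantee. They do not say how private a particular training algorithm really is.

When the rounds are independent, that question can be answered numerically \cite{koskela,gopi}. Current methods, however, correlate the noise across rounds \cite{kairouz,denisov}, and they also correlate the rounds in which a record appears \cite{nearexact,feldman,dong}. The output of $T$ rounds is then a Gaussian mixture with up to $2^T$ components, and composition no longer applies. This leaves a basic question: \emph{given a sampler and a noise correlation, how much noise does privacy require?}

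Several accountants address this question in part. Conditional composition \cite{mmcc} gives an upper bound that is nearly tight as $\eps\to0$ but can be very loose elsewhere. Monte Carlo accounting \cite{nearexact} is accurate, but it needs on the order of $1/\delta$ samples and a likelihood ratio that can be evaluated. Schuchardt and Kalinin \cite{schuchardt} give deterministic upper bounds for balls-in-bins sampling and show that evaluating the R\'enyi divergences is \#P-complete in general. Feldman and Shenfeld \cite{feldman,feldman2} handle random allocation accurately when the noise is independent. To our knowledge, no formula has been shown to be within a constant factor of the truth for all samplers and correlations.

\textit{Our Contributions:} We give such a formula (Theorem~\ref{thm:main}). Condition the sampler on an event of probability $p$ and compute the R\'enyi divergence of order two. Ask whether a plain Gaussian mechanism with that divergence, subsampled at rate $p$, would meet the budget. We prove that passing this test for all events, after discarding patterns of probability about $\delta$, is necessary and sufficient for DP, up to an absolute constant factor in the noise. The constant does not depend on the sampler, the correlation, the number of rounds, $\eps$, or $\delta$. Necessity rests on a conversion from DP to RDP, the direction opposite to that of \cite{asoodeh} (Section~\ref{sec:main}). We then obtain a closed form for balls-in-bins sampling and compare our formula with the moments accountant (Section~\ref{sec:apps}).

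\section{Preliminaries and Problem Setup}

We write $D(\cdot\|\cdot)$ for relative entropy, $D_\alpha$ for the R\'enyi divergence of order $\alpha$, and $\sE_\lambda(P\|Q)=\sup_A[P(A)-\lambda Q(A)]$ for the hockey-stick divergence. A mechanism is $(\eps,\delta)$-DP if $\sE_{e^\eps}\le\delta$ for its output laws on every ordered pair of datasets that differ by adding or removing a record. It is $(\alpha,\gamma)$-RDP if $D_\alpha\le\gamma$ on the same pairs. The symbols $\lesssim$ and $\asymp$ hide absolute constants only.

\begin{defn}
Each record, independently of the others, draws the set $S\subseteq\{1,\dots,T\}$ of rounds in which it is used from a fixed distribution, the \emph{sampler}. Row $t$ of $\mathbf G\in\mathbb R^{T\times d}$ is the sum of the gradients used in round $t$, each of norm at most one. The \emph{sampled Gaussian mechanism} releases the rows of $\mathbf C\mathbf G+\sigma\mathbf Z$ in order. Here $\mathbf C$ is lower triangular with nonnegative entries and $\mathbf Z$ is standard Gaussian. Gradients may depend on the rows already released.
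\end{defn}

The choice $\mathbf C=\mathbf I$ is private stochastic gradient descent (SGD). Let $\mu$ be the law of $X=\mathbf C\one_S\in\mathbb R^T$, and put
\[
P_{\mu,\sigma}=\sum_x\mu(x)\,\N(x,\sigma^2\mathbf I),\qquad Q_\sigma=\N(0,\sigma^2\mathbf I).
\]

\begin{thm}[{\cite[Lemma 4.5]{mmcc}; see also \cite[Lemma 3.2]{nearexact}}]\label{thm:pair}
The sampled Gaussian mechanism is $(\eps,\delta)$-DP for all choices of gradients if and only if
\begin{equation}\label{eq:dp}
\max\{\sE_{e^\eps}(P_{\mu,\sigma}\|Q_\sigma),\ \sE_{e^\eps}(Q_\sigma\|P_{\mu,\sigma})\}\le\delta .
\end{equation}
\end{thm}

This pair is attained when one record always has the same unit gradient and all other gradients vanish. From now on, a \emph{prior} is any finitely supported probability measure on $\mathbb R^T$. It has \emph{nonnegative overlaps} if $\ip x{x'}\ge0$ on its support, as every prior in Theorem~\ref{thm:pair} does. Let $\sigma^*(\eps,\delta)$ be the infimum of the $\sigma$ that satisfy \eqref{eq:dp}.

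\textbf{Question One:} \textit{What is $\sigma^*(\eps,\delta)$, as a function of $\mu$?}

One divergence between these measures is simple. For independent draws $X,X'$ from a prior $\nu$, a Gaussian integral gives \cite{ingster}
\[
\sR_\sigma(\nu):=D_2(P_{\nu,\sigma}\|Q_\sigma)=\log\E\, e^{\ip X{X'}/\sigma^2}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:scale}
0\le \sR_{a\sigma}(\nu)\le \sR_\sigma(\nu)/a^2\qquad(a\ge1).
\end{equation}
A bound on $\sR$ implies a DP guarantee. For arbitrary mechanisms, DP implies no R\'enyi bound at all.

\textbf{Question Two:} \textit{For Gaussian mixtures, does DP force a bound on $\sR$?}

To state the answers, call a prior $\nu$ a \emph{$p$-part} of $\mu$ if $p\nu\le\mu$, where $0<p\le1$. Equivalently, $\nu$ is the law of $X$ given an event of probability $p$, which may use extra randomness. We write $\mu_G=\mu(\cdot\,|\,G)$ and
\[
L=\log\frac1\delta,\qquad h(p)=\log\Big(1+\frac{e^\eps-1}{p}\Big),\qquad \psi(h)=\min\Big\{h,\frac{h^2}{L}\Big\}.
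\]
Both functions are familiar. Subsampling at rate $p$ turns the privacy parameter $h(p)$ into $\eps$ \cite{balle}. A plain Gaussian mechanism is $(h,\delta)$-DP once its order-two divergence is a small multiple of $\psi(h)$. We often use that $h(p/2)\le2h(p)$ and that $\psi(ah)\le a^2\psi(h)$ for $a\ge1$.

\section{From DP to Second Moments and Back}\label{sec:main}

We begin with Question Two. The next theorem makes no assumption on the signs of the overlaps.

\begin{thm}\label{thm:converse}
Let $\mu$ be any prior, and suppose that $\sE_{e^\eps}(P_{\mu,\sigma}\|Q_\sigma)\le\delta<1/4$. Then there is a set $G$ with $\mu(G)\ge1-4\delta$ such that every prior $\nu$ with $p\nu\le\mu\one_G$ satisfies
\[
\sR_{\sqrt8\,\sigma}(\nu)\le2\log\frac{8e^\eps}{p}.
\]
\end{thm}

\begin{remark}
The usual way to show that a signal cannot be detected in Gaussian noise is to discard a small part of the prior and bound the second moment of the likelihood ratio \cite{ingster,perry}. Theorem~\ref{thm:converse} shows that this method never loses more than a factor $8$ in the noise variance. Indeed, along a sequence with $P$ contiguous to $Q$, its hypothesis eventually holds for each $\delta>0$ with a fixed $\eps$.

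The factor cannot be reduced below $2$. The uniform prior on $N$ orthogonal vectors of squared norm $\beta\sigma^2\log N$ is undetectable for $\beta<2$ \cite{ingster}. Yet every prior on these vectors has $\sR_{a\sigma}\ge(\beta/a^2-1)\log N$. The closest general result we know is due to Shamov \cite{shamov}. In the setting of Gaussian multiplicative chaos, he obtained polynomial moments of the overlap after a change of the prior.
\end{remark}

The second moment of $\mu$ alone does not determine the privacy loss at small $\delta$. The second moments of its parts do.

\begin{defn}\label{def:acc}
Let $\bar\sigma(\eps,\delta)$ be the infimum of the $\sigma>0$ for which some set $G$ with $\mu(G)\ge1-\delta$ satisfies
\begin{equation}\label{eq:crit}
\sR_\sigma(\nu)\le\psi(h(p))\qquad\text{for every $p\in(0,1]$ and every $p$-part $\nu$ of $\mu_G$.}
\end{equation}
\end{defn}

Our main result answers Question One.

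\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. For every prior $\mu$ with nonnegative overlaps, every $\eps>0$, and every $0<\delta\le\min\{\eps,1\}^2/16$,
\[
\frac1K\,\bar\sigma(\eps,4\delta)\ \le\ \sigma^*(\eps,\delta)\ \le\ K\,\bar\sigma(\eps,\delta/2).
\]
\end{thm}

Thus a sampled Gaussian mechanism can fail to be private in essentially one way: some event of the sampler, given which two independent draws overlap too much for the probability of that event.

The lower bound sharpens Theorem~\ref{thm:converse} using the convexity of the privacy loss. We use Ehrhard's inequality much as Paouris and Valettas \cite{paouris} do. For the upper bound, we reveal the output gradually, as in stochastic localization \cite{eldan}, and stop when some part of the posterior has too large a mean. Stopping on a bad posterior is in the spirit of conditional composition \cite{mmcc}. The new step shows that stopping is rare. Otherwise we draw many samples from a reweighted posterior and condition on some of them, as in the pinning lemma \cite{montanari,raghavendra}. This produces a part of the prior that violates \eqref{eq:crit}.

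\begin{remark}
We have not optimized $K$, and the proof gives a very large value. Theorem~\ref{thm:main} is a characterization and does not replace a numerical accountant where one is available. For an unstructured prior, checking \eqref{eq:crit} resembles a densest-subgraph problem, and we claim no efficient algorithm. Shuffling into batches of fixed size is not covered, because it couples different records.
\end{remark}

\section{Correlated Noise and the Moments Accountant}\label{sec:apps}

\subsection{A Closed Form for Balls-in-Bins Sampling}

In balls-in-bins sampling \cite{nearexact}, a record picks one of $b$ batches and is used with that batch in every epoch. The prior is then uniform on $b$ vectors $x_1,\dots,x_b$. If their overlaps decay with the distance between batches, only intervals need to be checked.

\begin{cor}\label{cor:bins}
Suppose that $\ip{x_i}{x_j}=\kappa(d(i,j))$, where $\kappa\ge0$ is nonincreasing on $\{0,\dots,b-1\}$ and $d(i,j)$ is either $|i-j|$ or the cyclic distance. Let $\eps,\delta$ be as in Theorem~\ref{thm:main}, with $\delta<1/(4b)$. Then $\sigma^*(\eps,\delta)$ is within an absolute constant factor of the least $\sigma$ such that
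\begin{equation}\label{eq:bins}
\log\Big(\frac1\ell\sum_{i=0}^{\ell-1}e^{\kappa(i)/\sigma^2}\Big)\le\psi\big(h(\ell/b)\big)\qquad\text{for }\ell=1,\dots,b.
\end{equation}
The upper bound on $\sigma^*$ remains valid if only $0\le\ip{x_i}{x_j}\le\kappa(d(i,j))$.
\end{cor}

Condition \eqref{eq:bins} can be checked with $O(b)$ operations, whatever the bandwidth of $\mathbf C$ and the value of $\delta$. For SGD run for $k$ epochs, $\kappa(0)=k$ and $\kappa$ vanishes elsewhere. Hence
\[
\sigma^*(\eps,\delta)^2\asymp\frac{k}{\min_{1\le\ell\le b}\log\big(1+\ell\,(e^{\psi(h(\ell/b))}-1)\big)} ,
\]
which gives the number of affordable epochs, up to a constant, at both high and low noise.

\subsection{Comparison with the Moments Accountant}

Condition \eqref{eq:crit} uses one R\'enyi order and many priors, whereas the moments accountant uses one prior and many orders. The latter has no guarantee like Theorem~\ref{thm:main}, even with the optimal conversion of \cite{asoodeh} and the best order.

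\begin{prop}\label{prop:gap}
Consider one round with $\mathbf C=1$ and sampling rate $\delta^{1/10}$, where $\delta$ is sufficiently small. Then $\sigma^*(1,\delta)^2\asymp1/\log(1/\delta)$. On the other hand, suppose that this mechanism is $(\alpha,\gamma)$-RDP, and that every $(\alpha,\gamma)$-RDP mechanism is $(1,\delta)$-DP. Then $\sigma^2\ge1/2$.
\end{prop}

\appendix

\subsection{Standard Tools}

Throughout, $Q=\N(0,\mathbf I)$, norms are those of $L^r(Q)$, and $Z,Z'$ are independent standard Gaussian vectors. The scalar $\xi$ is standard Gaussian, with distribution function $\Phi$. We use the following published results.

\begin{itemize}
\item[(T1)] \emph{Talagrand} \cite{talagrand}. The Wasserstein distance satisfies $W_2^2(\eta,\N(x,\mathbf I))\le2D(\eta\|\N(x,\mathbf I))$ for every probability measure $\eta$.
\item[(T2)] \emph{Kahane} \cite{kahane}. Let $(V_i)$ be a centered Gaussian vector, $w_i\ge0$, and $\chi$ a convex Lipschitz function. Then $\E\chi(\sum_iw_ie^{V_i-\E V_i^2/2})$ does not decrease when the covariance matrix is replaced by one that is entrywise at least as large.
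\item[(T3)] \emph{Ehrhard} \cite{ehrhard,paouris}. If $F:\mathbb R^T\to\mathbb R$ is convex, then $F(Z)$ has the law of $q(\xi)$ for a convex nondecreasing function $q$.
\item[(T4)] \emph{Nelson} \cite{bgl}. The operator $\mathsf T_\rho g(y)=\E g(\rho y+\sqrt{1-\rho^2}Z)$ satisfies $\|\mathsf T_\rho g\|_2\le\|g\|_{1+\rho^2}$.
\item[(T5)] \emph{Herbst} \cite{bgl}. If $q$ is $w$-Lipschitz, then $\lambda^{-1}\log\E e^{\lambda q(\xi)}$ has derivative at most $w^2/2$ in $\lambda>0$. In particular, $\E e^{2q(\xi)}\le e^{w^2}(\E e^{q(\xi)})^2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:converse}}

For a finitely supported random vector $V$ independent of $Z$, let
\[
\Delta(V)=D(\mathrm{law}(V+Z)\,\|\,Q)=\tfrac12\E|V|^2-I(V;V+Z).
\]

\begin{lem}\label{lem:overlap}
If $X$ and $X'$ have the same law and are arbitrarily dependent, then $\E\ip X{X'}\le4I(X;X')+4\Delta(X)$.
\end{lem}

\begin{proof}
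Let $J=I(X;X')$ and $V=(X+X')/\sqrt2$. The vector $V+Z$ has the law of $((X+Z)+(X'+Z'))/\sqrt2$. Data processing therefore gives
\[
\Delta(V)\le D\big(\mathrm{law}(X+Z,X'+Z')\,\|\,Q\otimes Q\big)\le2\Delta(X)+J .
\]
In the other direction, the chain rule gives
\[
I(V;V+Z)\le J+I(X';V+Z|X)+I(X;V+Z|X')\le J+\tfrac14\E|X'|^2+\tfrac14\E|X|^2 .
\]
Hence $\Delta(V)\ge\frac12\E\ip X{X'}-J$. Combining the two bounds proves the lemma.
\end{proof}

Rescale so that $\sigma=1$. Let $f=dP_{\mu,1}/dQ$ and $A=\{f\le2e^\eps\}$. Since $(f-e^\eps)_+\ge f/2$ outside $A$, we have $P_{\mu,1}(A^c)\le2\delta$. Put
\[
G=\{x:\N(x,\mathbf I)(A)\ge1/2\}.
\]
Markov's inequality gives $\mu(G^c)\le4\delta$. For $x\in G$, let $N_x$ be $\N(x,\mathbf I)$ conditioned on $A$. By (T1), $W_2^2(N_x,\N(x,\mathbf I))\le2\log2$.

Fix $\nu$ with $p\nu\le\mu\one_G$. The measure $\sum_x\nu(x)N_x$ has density at most $M:=4e^\eps/p$ with respect to $Q$. Draw $(X,X')$ from the symmetric law
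\[
\pi(x,x')\propto e^{\ip x{x'}/8}\nu(x)\nu(x').
\]
Let $\tilde\nu$ be its marginal, and put $k=D(\tilde\nu\|\nu)$ and $J=I(X;X')$. Then
\begin{equation}\label{eq:gibbs}
\sR_{\sqrt8}(\nu)=\tfrac18\E\ip X{X'}-D(\pi\|\nu\otimes\nu)=\tfrac18\E\ip X{X'}-J-2k .
\end{equation}
By data processing and the density bound, $D(\sum_x\tilde\nu(x)N_x\|Q)\le k+\log M$. Then (T1) and the triangle inequality give
\[
W_2^2(P_{\tilde\nu,1},Q)\le4(k+\log M)+4\log2 .
\]

Couple $Y\sim P_{\tilde\nu,1}$ and $Y_0\sim Q$ optimally. The vector $(Y+Z')/\sqrt2$ has the law of $X/\sqrt2+Z$, while $(Y_0+Z')/\sqrt2$ has law $Q$. By convexity of relative entropy,
\[
\Delta(X/\sqrt2)\le\tfrac12\E|Y-Y_0|^2\le2k+2\log(2M).
\]
Lemma~\ref{lem:overlap}, applied to $X/\sqrt2$ and $X'/\sqrt2$, yields
\[
\tfrac12\E\ip X{X'}\le4J+8k+8\log(2M).
\]
Substituting in \eqref{eq:gibbs} gives $\sR_{\sqrt8}(\nu)\le2\log(2M)$. \hfill$\square$

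\subsection{Proof of the Lower Bound in Theorem~\ref{thm:main}}

Let $s=\min\{\eps,1\}$, so that $s\ge\sqrt\delta$. Suppose that \eqref{eq:dp} holds at $\sigma$, and take $G$ from Theorem~\ref{thm:converse}. We show that
\begin{equation}\label{eq:goal}
\sR_{\sqrt{56}\,\sigma}(\nu)\lesssim\psi(h(p))\qquad\text{whenever }p\nu\le\mu\one_G .
\end{equation}
This suffices. A $p$-part $\nu$ of $\mu_G$ satisfies $(p/2)\nu\le\mu\one_G$, and $h(p/2)\le2h(p)$. The implied constants are removed by \eqref{eq:scale}. Finally, replacing $\delta$ by $4\delta$ can only increase $\psi$.

Rescale so that $\sqrt8\,\sigma=1$. Then \eqref{eq:dp} also holds with unit noise, by post-processing. Write $h=h(p)$ and $f=dP_{\nu,1}/dQ$. Since $1/p=(e^h-1)/(e^\eps-1)$ and $e^\eps/(e^\eps-1)\le2/s$, Theorem~\ref{thm:converse} gives
\begin{equation}\label{eq:L2}
\|f\|_2\le 8e^\eps/p\le16(e^h-1)\delta^{-1/2}.
\end{equation}
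Now split $\mu$ into $p\nu$ and $\mu-p\nu$, and replace all vectors of the second piece by zero. Overlaps are nonnegative, so none of them increases. By (T2), $\E_Q(pf+1-p-e^\eps)_+\le\delta$, that is,
\begin{equation}\label{eq:L1}
\E_Q(f-e^h)_+\le\delta/p\le(e^h-1)\delta^{1/2}.
\end{equation}

Let $L_0$ be a large absolute constant. If $h>L/100$ or $L<L_0$, then $h\gtrsim L$; in the second case this follows from $h\ge\eps\ge\sqrt\delta$. Then \eqref{eq:L2} gives $\sR_1(\nu)\le6+2h+L\lesssim\psi(h)$, which implies \eqref{eq:goal}. So assume that $h\le L/100$ and $L\ge L_0$.

\textbf{The bulk of the privacy loss.} The function $\log f$ is convex. By (T3), its law under $Q$ is that of $q(\xi)$, with $q$ convex and nondecreasing. Define $z$ by $\Pr(\xi>z)=\sqrt\delta$. Then $z^2\ge L/2$, and
\[
\beta:=\Pr(\xi>z/2)\le e^{-L/16}.
\]
By \eqref{eq:L1} and Markov's inequality, $Q(f>e^{2h})\le\sqrt\delta$. Hence $q(z)\le2h$.

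Let $y=e^{q(z/2)}$, and write $f=f_0+g_1+g_2$, where
\[
f_0=\min\{f,y\},\qquad g_1=\min\{f,e^{2h}\}-f_0,\qquad g_2=(f-e^{2h})_+ .
\]
Taking expectations gives $1\le y+\beta(e^{2h}-y)+\|g_2\|_1$. With \eqref{eq:L1}, we obtain
\[
(1-\beta)(1-y)\le\beta(e^{2h}-1)+(e^h-1)\sqrt\delta\le3he^{-L/25}.
\]
For $L_0$ large, this implies $y\ge1-\min\{h,1\}/2\ge e^{-h}$, so $q(z)-q(z/2)\le3h$. By convexity, $q$ is $w$-Lipschitz on $(-\infty,z/2]$, with $w=6h/z\lesssim h/\sqrt L$. Since $\E_Qf_0\le1$, (T5) gives
\[
\operatorname{Var}_Q(f_0)\le e^{w^2}-1 .
\]

\textbf{The tail.} First,
\[
\|g_1\|_2\le(e^{2h}-e^{-h})\sqrt\beta\le3he^{2h-L/32}\lesssim h/\sqrt L .
\]
Next take $\rho^2=1/7$. By (T4), H\"older's inequality, \eqref{eq:L2} and \eqref{eq:L1},
\[
\|\mathsf T_\rho g_2\|_2\le\|g_2\|_{8/7}\le\|g_2\|_1^{3/4}\|g_2\|_2^{1/4}\le2(e^h-1)\delta^{1/4}\lesssim h/\sqrt L .
\]
The function $\mathsf T_\rho f$ is the likelihood ratio of the prior $\nu$ scaled by $\rho$, and $\mathsf T_\rho$ does not increase variance. Therefore
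\[
\sR_{\sqrt7}(\nu)=\log\big(1+\operatorname{Var}_Q(\mathsf T_\rho f)\big)\le\log\big(1+2(e^{w^2}-1)+O(h^2/L)\big)\lesssim h^2/L=\psi(h).
\]
This proves \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}

Let $s=\min\{\eps,1\}$ and $\hat\eps=\max\{\eps,1\}$, so that $s\hat\eps=\eps$. The heart of the proof is the following lemma.

\begin{lem}\label{lem:upper}
There is an absolute constant $\lambda$ with the following property. Suppose that $L\ge2$, that $\mu$ has nonnegative overlaps, and that
\begin{equation}\label{eq:hyp}
\log\iint e^{\lambda\ip x{x'}}d\nu\,d\nu\le\psi(h(p))\qquad\text{for every $p$ and every $p$-part $\nu$ of $\mu$.}
\end{equation}
Then $|\log(dP_{\mu,1}/dQ)|>\eps/2$ has probability at most $\delta$ under both $P_{\mu,1}$ and $Q$.
\end{lem}

To deduce the upper bound, let $\sigma$ and $G$ satisfy Definition~\ref{def:acc} for $(\eps,\delta/2)$. Apply Lemma~\ref{lem:upper}, with $\delta/2$ in place of $\delta$, to $\mu_G$ scaled by $1/(\sqrt\lambda\,\sigma)$. It shows that $\mu_G$ satisfies \eqref{eq:dp} with parameters $(\eps/2,\delta/2)$ at noise $\sigma'=\sqrt\lambda\,\sigma$. For every event $A$,
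\[
(1-\delta/2)P_{\mu_G,\sigma'}(A)\le P_{\mu,\sigma'}(A)\le P_{\mu_G,\sigma'}(A)+\delta/2 .
\]
Since $1-\delta/2\ge e^{-\eps/2}$, condition \eqref{eq:dp} holds for $\mu$ with parameters $(\eps,\delta)$ at noise $\sigma'$.

Before proving Lemma~\ref{lem:upper}, we extend \eqref{eq:hyp} to priors that are close to $\mu$ in relative entropy. Put
\[
U(x,x')=\lambda\ip x{x'},\qquad \|\omega\|_*^2=\iint(e^U-1)\,d\omega\,d\omega,\qquad \Gamma(h)=\sqrt{e^{\psi(h)}-1}.
\]
The kernel $e^U-1$ is positive semidefinite and nonnegative. So $\|\cdot\|_*$ is a seminorm that is monotone on nonnegative measures. Hypothesis \eqref{eq:hyp} says that $\|\omega\|_*\le p\,\Gamma(h(p))$ whenever $0\le\omega\le\mu$ has mass $p$. Since $L\ge2$, the ratio $\Gamma(h)/h$ is nondecreasing.

\begin{lem}\label{lem:layer}
Assume the hypotheses of Lemma~\ref{lem:upper}, for any $\lambda>0$. Let $k=D(\nu\|\mu)<\infty$, $\Theta\ge2$, $A=\{x:\nu(x)\le\Theta\mu(x)\}$, and $\bar h=\eps+2\log\Theta$. Then
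\[
\nu(A^c)(\log\Theta-1)\le k\qquad\text{and}\qquad\|\nu\one_A\|_*\le7(\eps+k)\,\Gamma(\bar h)/\bar h .
\]
\end{lem}

\begin{proof}
Let $\rho=d\nu/d\mu$ and $p_\theta=\mu(\rho>\theta)$. We have $k=\int(\rho\log\rho-\rho+1)\,d\mu$, and the integrand is nonnegative. This gives the first claim, and also
\[
\int_1^\infty p_\theta\log\theta\,d\theta\le k .
\]
Let $g(p)=p\,h(p)$, and define $\bar p$ by $h(\bar p)=\bar h$. Then $\bar p\le2s/\Theta^2$, so $\Theta g(\bar p)\le3\eps$. A measure $0\le\omega\le\mu$ of mass $p$ can be enlarged within $\mu$ to have mass $\max\{p,\bar p\}$. By the two monotonicity properties above,
\[
\|\omega\|_*\le\big(g(p)+g(\bar p)\big)\Gamma(\bar h)/\bar h .
\]
Concavity of the logarithm gives $g(p)\le p\log(1+v)+(e^\eps-1)/(1+v)$ for all $v\ge0$. Taking $v=e^\eps\theta^2$ with $\theta\ge2$, we get
\[
g(p)\le p(\eps+3\log\theta)+s/\theta^2 .
\]
Finally, $\nu\one_A\le2\mu+\int_2^\Theta\mu\one_{\{\rho>\theta\}}\,d\theta$ and $\int_0^\infty p_\theta\,d\theta=1$. The triangle inequality gives
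\[
\|\nu\one_A\|_*\,\frac{\bar h}{\Gamma(\bar h)}\le2\eps+\Theta g(\bar p)+\int_2^\Theta g(p_\theta)\,d\theta\le2\eps+3\eps+(\eps+3k+s/2)\le7(\eps+k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
\textbf{Step 1: Stopping the posterior.} In this proof $P$ and $Q$ denote laws of a path $(Y_u)_{0\le u\le1}$. Under $Q$ it is a standard Brownian motion. Under $P$ it has in addition a constant drift $X\sim\mu$. Put
\[
e_x(u)=e^{\ip x{Y_u}-u|x|^2/2},\qquad F_u=\log\sum_x\mu(x)e_x(u),\qquad \mu_u(x)=\mu(x)e_x(u)e^{-F_u}.
\]
Then $e^{F_u}$ is the likelihood ratio at time $u$, and $F_1$ is the privacy loss in the statement. Let $a_u=\int x\,d\mu_u$. By It\^o's formula and Girsanov's theorem, $F_u$ is a continuous martingale with quadratic variation $\int_0^u|a_v|^2dv$, plus a drift. The drift is half of that quadratic variation, with a plus sign under $P$ and a minus sign under $Q$.

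For $0<m\le1$, define
\[
t(m)=\hat\eps+\log_+(s/m),\qquad \phi(m)=\min\{m,s\}\sqrt{\psi(t(m))}.
\]
Note that $\phi(1)^2=\psi(\eps)$. Since $t(m)\ge1$, we also have
\begin{equation}\label{eq:phi}
\phi(\eta\min\{m,s\})\le\eta\big(1+\log(1/\eta)\big)\phi(m)\qquad(0<\eta\le1).
\end{equation}
Let $c=1/10$. We monitor the inequalities
\begin{equation}\label{eq:monitor}
\Big|\int_Bx\,d\mu_u\Big|\le c\,\phi(\mu_u(B))\qquad\text{for all nonempty }B\subseteq\operatorname{supp}\mu .
\end{equation}

They are strict at $u=0$ if $\lambda>400$. Indeed, let $m=\mu(B)$. By \eqref{eq:hyp} and Jensen's inequality, the left side is at most $m\sqrt{\psi(h(m))/\lambda}$. If $m\le s$, this is at most $2\phi(m)/\sqrt\lambda$, because $h(m)\le2t(m)$. If $m>s$, nonnegativity of the overlaps gives $|\int_Bx\,d\mu|\le|a_0|\le\phi(1)/\sqrt\lambda$, and $\phi(1)=\phi(m)$.

Let $\tau$ be the first time at which $|F_u|=\eps/2$ or equality holds in \eqref{eq:monitor} for some $B$. Set $\tau=\infty$ if neither happens by time $1$. Up to time $\tau$ we have $|a_u|^2\le c^2\psi(\eps)$, so the accumulated drift is at most $\eps/4$ in absolute value. By the exponential martingale inequality, under either $P$ or $Q$,
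\[
\Pr(\tau\le1,\ |F_\tau|=\eps/2)\le2\exp\Big(-\frac{\eps^2}{32c^2\psi(\eps)}\Big)\le2e^{-3L}\le\delta/2 .
\]

It remains to treat the event that $\tau\le1$ and equality holds in \eqref{eq:monitor} at time $\tau$. On this event, let $B$ be the first such set in a fixed ordering, and let $m=\mu_\tau(B)$. For $j\ge0$, let $E_j$ be the part of the event on which $2^j\hat\eps\le t(m)<2^{j+1}\hat\eps$. We will show that
\begin{equation}\label{eq:claim}
P(E_j)\le\exp\big(-2(L+2^j\hat\eps)\big).
\end{equation}
These bounds sum to at most $e^{-\eps}\delta/2$. Also $Q(E_j)\le e^{\eps/2}P(E_j)$, because $F_\tau\ge-\eps/2$. So \eqref{eq:claim} implies the lemma. Fix $j$, write $t=2^j\hat\eps$, and suppose that \eqref{eq:claim} fails.

\textbf{Step 2: Reweighting the posterior.} On $E_j$, define the random measures
\[
\hat\nu=(1-s)\mu_\tau+s\,\mu_\tau(\cdot\,|\,B),\qquad \omega=\max\{1,s/m\}\,\mu_\tau\one_B .
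\]
Then $\hat\nu$ is a prior, $\omega\le\hat\nu$, and $\omega$ has mass $\max\{m,s\}$. By \eqref{eq:monitor} at time $\tau$, with equality for $B$,
\begin{equation}\label{eq:means}
\Big|\int x\,d\omega\Big|=cs\sqrt{\psi(t(m))}\ge cs\sqrt{\psi(t)},\qquad
\Big|\int x\,d\hat\nu\Big|\le c\phi(1)+\Big|\int x\,d\omega\Big|\le s\sqrt{\psi(t)} .
\end{equation}
The reweighting is cheap:
\begin{equation}\label{eq:cheap}
D(\hat\nu\|\mu_\tau)\le(m+s)\log(1+s/m)\le s+s\log(1+s/m)\le3st .
\end{equation}
Moreover, the mean of $\omega$ is not carried by a small set. If $\hat\nu(H)\le s/10$, then $\mu_\tau(B\cap H)\le\min\{m,s\}/10$. Applying \eqref{eq:monitor} to $B\cap H$ and using \eqref{eq:phi} gives $|\int_Hx\,d\omega|\le\frac12|\int x\,d\omega|$. Therefore
\begin{equation}\label{eq:robust}
\hat\nu(H)\le s/10\quad\Longrightarrow\quad\Big|\int_{H^c}x\,d\omega\Big|^2\ge\frac{c^2s^2\psi(t)}4 .
\end{equation}

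\textbf{Step 3: Many draws from the posterior.} Let $\ell=\lceil(L+t)/(st)\rceil$ and $n=2\ell$, so that $nst\le4(L+t)$. Consider two joint laws of the stopped path and $X_1,\dots,X_n$.
\begin{itemize}
\item Under $\Pi$, the path has law $P(\cdot\,|\,E_j)$. Given the path, the $X_i$ are independent with law $\hat\nu$.
\item Under $\Pi_0$, the $X_i$ are independent with law $\mu$. Given them, the path is a Brownian motion with drift $\sum_iX_i$.
\end{itemize}
Since $\prod_ie_{x_i}(\tau)=e_{\sum_ix_i}(\tau)\exp(\tau\sum_{i<i'}\ip{x_i}{x_{i'}})$, we have, $\Pi$-almost surely,
\[
\log\frac{d\Pi}{d\Pi_0}=\log\frac1{P(E_j)}-(n-1)F_\tau+\sum_i\log\frac{\hat\nu(X_i)}{\mu_\tau(X_i)}+\tau\sum_{i<i'}\ip{X_i}{X_{i'}} .
\]
Take expectations under $\Pi$, using \eqref{eq:means}, \eqref{eq:cheap}, $\tau\le1$, and $|F_\tau|\le\eps/2\le st/2$. Also use $\psi(t)\le2t^2/(L+t)$. By data processing, the law of the draws under $\Pi$ satisfies
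\begin{equation}\label{eq:total}
D\big(\mathrm{law}(X_1,\dots,X_n)\,\|\,\mu^{\otimes n}\big)\le2(L+t)+\tfrac12nst+3nst+\tfrac12n^2s^2\psi(t)\le32(L+t).
\end{equation}

\textbf{Step 4: Pinning.} From now on we work under $\Pi$. For $0\le i<n$, let
\[
k_i=\E\,D\big(\mathrm{law}(X_{i+1}|X_1,\dots,X_i)\,\|\,\mu\big).
\]
The $k_i$ sum to the left side of \eqref{eq:total}. By exchangeability,
\[
k_{i+1}-k_i=I(X_{i+1};X_{i+2}|X_1,\dots,X_i)\ge0 .
\]
Hence $k_\ell\le32(L+t)/\ell\le32st$. Some $i<\ell$ therefore has $k_i\le32st$ and $k_{i+1}-k_i\le32st/\ell\le32s^2\psi(t)$.

By Markov's inequality, we can fix values of $X_1,\dots,X_i$ such that the conditional law $\pi$ of $(X_{i+1},X_{i+2})$ and its marginal $\nu$ satisfy
\begin{equation}\label{eq:pinned}
D(\nu\|\mu)\le96st,\qquad J:=D(\pi\|\nu\otimes\nu)\le96s^2\psi(t).
\end{equation}
Write $\E'$ for expectation given these values. Then $\nu=\E'\hat\nu$ and $\pi=\E'[\hat\nu\otimes\hat\nu]$.

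\textbf{Step 5: The contradiction.} Apply Lemma~\ref{lem:layer} to $\nu$ with $\Theta=e^{2000t}$. Then $4000t\le\bar h\le4001t$, and \eqref{eq:pinned} gives
\[
\nu(A^c)\le s/20,\qquad\|\nu\one_A\|_*\le s\,\Gamma(\bar h).
\]
Let $\pi'=\E'[\omega\one_A\otimes\omega\one_A]$, so that $\pi'\le\pi\one_{A\times A}$. By Markov's inequality, $\hat\nu(A^c)\le s/10$ with conditional probability at least $1/2$. So \eqref{eq:robust} gives
\begin{equation}\label{eq:low}
\int U\,d\pi'=\lambda\,\E'\Big|\int_Ax\,d\omega\Big|^2\ge\frac{\lambda c^2s^2\psi(t)}8 .
\end{equation}

For an upper bound, let $w$ be the mass of $\pi'$. Fix $v\ge0$ and put $V=(U-v)_+\one_{A\times A}$. Since $U\ge0$, we have $e^V-1\le e^{-v}(e^U-1)\one_{A\times A}$. The Donsker--Varadhan inequality gives
\[
\int U\,d\pi'\le vw+\int V\,d\pi\le vw+J+\iint(e^V-1)\,d\nu\,d\nu\le vw+J+e^{-v}s^2\big(e^{\psi(\bar h)}-1\big).
\]
If $s=1$ or $j\ge1$, then $m\le s$ on $E_j$, so $w\le s^2$. In this case take $v=\psi(\bar h)$, which bounds the right side by $J+2s^2\psi(\bar h)$. Otherwise $t=1$ and $\bar h\le4001$. In this case take $v=0$ and use $e^{\psi(\bar h)}-1\lesssim\psi(\bar h)$.

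In both cases $\int U\,d\pi'\lesssim s^2\psi(t)$, with a constant that does not depend on $\lambda$. This contradicts \eqref{eq:low} when $\lambda$ is a sufficiently large absolute constant. Hence \eqref{eq:claim} holds.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:bins}}

Every atom of $\mu$ has mass greater than $4\delta$, so no atom can be discarded in Definition~\ref{def:acc}. Replacing $\delta$ by $4\delta$ or $\delta/2$ changes $\psi$ by a bounded factor. Let
\[
u(\ell)=\frac1\ell\sum_{i=0}^{\ell-1}\big(e^{\kappa(i)/\sigma^2}-1\big),
\]
so that the left side of \eqref{eq:bins} is $\log(1+u(\ell))$.

The uniform prior $\nu$ on $\ell$ consecutive batches is an $(\ell/b)$-part of $\mu$. By Chebyshev's sum inequality,
\[
e^{\sR_\sigma(\nu)}-1\ge\frac1{\ell^2}\sum_{i=0}^{\ell-1}(\ell-i)\big(e^{\kappa(i)/\sigma^2}-1\big)\ge\frac{u(\ell)}2 .
\]
Conversely, let $\nu$ be any $p$-part, and put $\ell=\max\{1,\lfloor pb\rfloor\}$. Each batch has $\nu$-mass at most $1/\ell$, and at most two batches lie at a given distance from a given batch. Hence $e^{\sR_\sigma(\nu)}-1\le2u(\ell)$. This step uses only the upper bound on the overlaps. Also $p\le2\ell/b$, so $h(p)\ge h(\ell/b)/2$. The corollary now follows from $\log(1+2u)\le2\log(1+u)$, \eqref{eq:scale}, and Theorem~\ref{thm:main}. \hfill$\square$

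\subsection{Proof of Proposition~\ref{prop:gap}}

Let $r=\delta^{1/10}$. The prior is $\mathrm{Bernoulli}(r)$, and neither atom can be discarded. The point mass at $1$ is an $r$-part, so \eqref{eq:crit} forces $\sigma^{-2}\lesssim L$. Conversely, let $\sigma^{-2}=aL$ for a small constant $a>0$. If $p\le\sqrt r$, then $\psi(h(p))\gtrsim L$, while every part has $\sR_\sigma\le aL$. If $p>\sqrt r$, a $p$-part gives mass at most $\sqrt r$ to $1$, so $\sR_\sigma\le re^{aL}$, which is $o(1/L)$. Thus \eqref{eq:crit} holds for small $\delta$, and Theorem~\ref{thm:main} gives the first claim.

For the second claim, consider two mechanisms that are not $(1,\delta)$-DP. Randomized response with parameter $2$ has all R\'enyi divergences at most $2$. The pair $\mathrm{Bernoulli}(4\delta)$, $\mathrm{Bernoulli}(2\delta/e)$ has divergences of all orders up to $L/4$, in both directions, at most $4\delta(2e)^{L/4}\le\sqrt\delta$. So we must have $\gamma<2$, and either $\alpha>L/4$ or $\gamma<\sqrt\delta$.

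If $\alpha>L/4$, then $P_{\mu,\sigma}\ge r\,\N(1,\sigma^2)$ gives
\[
2>D_\alpha(P_{\mu,\sigma}\|Q_\sigma)\ge\frac{\alpha}{2\sigma^2}-\frac{\alpha}{\alpha-1}\log\frac1r\ge\frac L{8\sigma^2}-\frac L5 .
\]
If $\gamma<\sqrt\delta$, then Pinsker's inequality gives $r\,\big(2\Phi(1/(2\sigma))-1\big)\le\delta^{1/4}$. In either case $\sigma^2\ge1/2$ for small $\delta$. \hfill$\square$

\end{document}
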